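\documentclass[12pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[center]{titlesec}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rmk}[lem]{Remark}

\title{Optimal And Global Sobolev Inequalities Under Asymptotically Nonnegative Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best constant in the Sobolev inequality of Dong, Lin and Lu for manifolds with asymptotically nonnegative Ricci curvature. This is done in every dimension, for every curvature bound and every coefficient of the lower order term, including zero. When the asymptotic volume ratio exceeds a threshold of optimal order, we prove an explicit inequality with no lower order term and no dependence on the domain. In dimension two it is optimal for all values of the parameters. We also obtain a Michael--Simon inequality of the latter kind in arbitrary codimension.
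\end{abstract}

\section{Introduction}
A lower curvature bound and Euclidean volume growth together force an isoperimetric inequality. If a complete noncompact manifold $M^n$ has nonnegative Ricci curvature and asymptotic volume ratio $\theta$, then its compact domains satisfy
$$|\partial\Omega|^n\geq n^n|B^n|\,\theta\,|\Omega|^{n-1},$$
where $B^n$ is the Euclidean unit ball. This was proved in \cite{AFM} for $n=3$ and by Brendle \cite{Br} for all $n$; see also \cite{BK,CM}. Brendle's proof develops the ABP method of Cabr\'e \cite{Ca}, and gives a Michael--Simon inequality as well.

Dong, Lin and Lu \cite{DLL} extended these results to a class of manifolds going back to Abresch \cite{Ab}. Fix a continuous nonincreasing function $\lambda:[0,\infty)\to[0,\infty)$ with
$$b_0:=\int_0^\infty t\lambda(t)\,dt<\infty,\qquad\text{and put}\quad b_1:=\int_0^\infty\lambda(t)\,dt.$$
Let $M$ be complete, connected and noncompact, of dimension $n\geq2$. Fix $o\in M$ and write $r=d(o,\cdot)$ and $B_R=\{r<R\}$. The Ricci (resp.\ sectional) curvature is \emph{asymptotically nonnegative} if
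$$\mathrm{Ric}\geq-(n-1)\lambda(r)\qquad(\text{resp. }\mathrm{Sec}\geq-\lambda(r)).$$
Let $h''=\lambda h$, $h(0)=0$, $h'(0)=1$, and set
$$a:=h'(\infty)\in[1+b_0,e^{b_0}],\qquad A:=a^{\dim M-1}.$$
By volume comparison \cite[Theorem 2.14]{PRS}, the quotient $|B_R|/(n|B^n|\int_0^Rh^{n-1})$ is at most $1$ and is nonincreasing. Its limit $\theta$ is the asymptotic volume ratio. Thus $|B_R|/R^n\to|B^n|A\theta$. We assume $\theta>0$ throughout. Domains have smooth boundary, and submanifolds are embedded.

The main theorem of \cite{DLL} states that, for a compact domain $\Omega\subset\overline B_{r_0}$ and a positive smooth function $f$ on $\Omega$,
\begin{equation}\label{DLL}
\int_{\partial\Omega}f+\int_\Omega|Df|+2(n-1)b_1\int_\Omega f\geq n|B^n|^{\frac1n}\theta^{\frac1n}\Big(\frac{1+b_0}{e^{2r_0b_1+b_0}}\Big)^{\frac{n-1}n}\|f\|_{\frac n{n-1}}.
\end{equation}
This inequality and its submanifold version have been carried over to intermediate Ricci curvature and to quadratic decay \cite{MW,CLL,KLR}. The recent paper of Kwong, Lee and Ricci \cite{KLR} also refines the constants for submanifolds. These results keep a lower order term and a constant that depends on the position of the domain.

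Inequalities without a lower order term are known under further hypotheses. Impera, Rimoldi and Veronelli \cite{IRV} assume a small Kato constant. They deduce this from polynomial decay combined with either a relative volume condition, or one end and a sectional curvature bound. With Pigola \cite{IPRV} they treat $\mathrm{Sec}\geq-Cr^{-n-\varepsilon}$ with Euclidean volume growth on each end, obtaining a constant that depends on $M$. They also prove a Michael--Simon inequality when $\mathrm{Sec}\geq0$ outside a compact set.

In this paper we first find the optimal form of \eqref{DLL}. Given $r_0>0$, call $(y,\alpha,\beta)$ \emph{admissible} if
$$-r_0\leq\alpha<\beta\leq r_0,\qquad y''=\lambda(|t|)y\ \text{ on }\mathbb R,\qquad y'(\infty)=a,\qquad y(\alpha)\geq0.$$
For $\kappa\geq0$, take the supremum over this three-parameter family:
\begin{equation}\label{K}
K(\kappa,r_0):=\sup\frac{nV}{\big(y(\beta)^{n-1}+\kappa V\big)^{\frac n{n-1}}},\qquad V=\int_\alpha^\beta y^{n-1}dt.
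\end{equation}
Let $w$ be the solution of $w''=\lambda(|t|)w$ on $\mathbb R$ with $w(+\infty)=1$, and put
$$L:=\frac{w(-r_0)}{w(0)},\qquad\mu:=-\frac{w'(-r_0)}{w(-r_0)}.$$

\begin{thm}\label{T1}
Let $M^n$ have asymptotically nonnegative Ricci curvature. Let $\Omega\subset\overline B_{r_0}$ be a compact domain, $f$ a positive smooth function on $\Omega$, and $\kappa\geq0$. Then, with $K=K(\kappa,r_0)$,
$$\int_{\partial\Omega}f+\int_\Omega|Df|+\kappa\int_\Omega f\geq n|B^n|^{\frac1n}\theta^{\frac1n}K^{-\frac{n-1}n}\|f\|_{\frac n{n-1}}.$$
For every $n,\lambda,r_0,\kappa$, this statement becomes false if $K$ is replaced by a smaller number, even for $f=1$ and metrics on $\mathbb R^n$ with $\mathrm{Sec}\geq-\lambda(r)$. Moreover $L\leq K\leq4n(aL)^n$, and $K=L$ whenever $\kappa\geq(n-1)^{\frac{n-1}n}\mu$.
\end{thm}

In particular, both constants in \eqref{DLL} improve strictly unless $\lambda\equiv0$.

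\begin{cor}\label{C1}
Let $M,\Omega,f$ be as in Theorem \ref{T1}. Then
$$\int_{\partial\Omega}f+\int_\Omega|Df|+(n-1)^{\frac{n-1}n}\min\Big\{2b_1,\frac{1+b_0}{r_0}\Big\}\int_\Omega f\geq\frac{n|B^n|^{\frac1n}\theta^{\frac1n}}{L^{\frac{n-1}n}}\|f\|_{\frac n{n-1}},$$
and $L\leq\min\{e^{2r_0b_1},\,1+2e^{b_0}b_1r_0\}$. The number $L$ cannot be lowered, however large the coefficient of $\int_\Omega f$ is taken.
\end{cor}

If $\lambda\not\equiv0$, then $L$ grows linearly in $r_0$. So no inequality with a constant proportional to $\theta^{1/n}$ can be independent of $r_0$. The examples behind this have small $\theta$, however. Above a threshold for $\theta$, both $r_0$ and the lower order term can be removed.

\begin{thm}\label{T2}
Let $M^n$ have asymptotically nonnegative Ricci curvature. Let $\Theta$ be the larger of
$$\Theta_1=A\theta-(A-1)\theta^{\frac{n-2}n},\qquad\Theta_2=A\big(\theta^{\frac1{n-1}}-4b_0\big)_+^{n-1}.$$
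Then every compact domain $\Omega\subset M$ and every positive smooth $f$ on $\Omega$ satisfy
$$\int_{\partial\Omega}f+\int_\Omega|Df|\geq n|B^n|^{\frac1n}\Theta^{\frac1n}\|f\|_{\frac n{n-1}}.$$
\end{thm}

Let $\Theta^*=\Theta^*(n,\lambda,\theta)$ be the largest number that can replace $\Theta$ for all manifolds with the given $n$, $\lambda$ and $\theta$.

\begin{thm}\label{T3}
{\rm(i)} If $n=2$, then $\Theta^*=\Theta=(1-a(1-\theta))_+$ for every $\lambda$ and every $\theta\in(0,1)$.

{\rm(ii)} If $n\geq2$ and $A\theta<1$, then $\theta-\frac2n(A-1)(1-\theta)\leq\Theta\leq\Theta^*\leq\theta$.

{\rm(iii)} One has $\Theta^*>0$ if $\theta>(4b_0)^{n-1}$. For every sufficiently small value of $b_0>0$ there is a $\lambda$ such that $\Theta^*=0$ whenever $\theta\leq(b_0/2)^{n-1}$.
\end{thm}

\begin{rmk}
For metrics on $\mathbb R^2$, Theorem \ref{T2} also follows from Huber's inequality \cite{Hu} and Shiohama's formula for the total curvature \cite{Sh}. It may be regarded as an extension of that fact to all dimensions. For $n\geq3$ we do not determine $\Theta^*$ exactly.
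\end{rmk}

The proof of Theorem \ref{T2} extends to submanifolds.

\begin{thm}\label{T4}
Let $M$ have dimension $N=n+p$, with $n,p\geq2$, and asymptotically nonnegative sectional curvature. Let $\Sigma^n\subset M$ be a compact submanifold, possibly with boundary, with mean curvature vector $H$. Then every positive smooth $f$ on $\Sigma$ satisfies
$$\int_{\partial\Sigma}f+\int_\Sigma\sqrt{|Df|^2+f^2|H|^2}\geq n\Big(\frac{N|B^N|}{p|B^p|}\Big)^{\frac1n}\widehat\Theta^{\frac1n}\|f\|_{\frac n{n-1}},$$
where $\widehat\Theta=A\theta\big(1-24nNb_0\,\theta^{-\frac1{n-1}}\big)_+$.
\end{thm}

For a minimal submanifold of codimension two this gives $|\partial\Sigma|^n\geq n^n|B^n|\widehat\Theta|\Sigma|^{n-1}$. Some relation between $b_0$ and $\theta$ is necessary, because the examples for Theorem \ref{T3}(iii) contain totally geodesic spheres. We do not claim that $\widehat\Theta$ is optimal. When $\lambda\equiv0$, Theorems \ref{T2} and \ref{T4} are Brendle's inequalities.

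Theorem \ref{T1} is proved by Klartag's localization \cite{Kl}, with the target sent to infinity as in Cavalletti and Manini \cite{CM}. Theorems \ref{T2} and \ref{T4} use the Neumann problems and Jacobi field comparisons of \cite{Br,DLL}, but with the distance in place of the squared distance. This produces disjoint rays, as in the Heintze--Karcher inequality \cite{HK}. A single ray may be strongly distorted by the negative curvature. Since the rays are disjoint, their average distortion is controlled by the volumes of the balls $B_R$.

\section{The case of domains in a ball}
From now on $m=\dim M-1$. By the coarea formula and Minkowski's inequality, applied after cutting off $f$ near $\partial\Omega$, it suffices to prove the inequalities in Theorems \ref{T1} and \ref{T2} for $f=1$, with $\Omega$ possibly disconnected.

We use the following standard facts. If $k\geq0$ is continuous and $\int^\infty tk\,dt<\infty$, then $w''=kw$ has a unique solution with $w(\infty)=1$. It is convex and nonincreasing. Every solution of $y''=ky$ grows at most linearly and satisfies
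\begin{equation}\label{wr}
wy'-w'y\equiv y'(\infty).
\end{equation}
For $k=\lambda(|t|)$ this gives $w(0)=a$. It also shows that $y/w$ is strictly increasing for an admissible triple, so $y>0$ on $(\alpha,\infty)$.

\begin{lem}\label{ode}
We have $\mu\leq\min\{2b_1,(1+b_0)/r_0\}$ and $L\leq\min\{e^{2r_0b_1},1+2ab_1r_0\}$. Furthermore $L\leq K\leq4n(aL)^n$, and $K=L$ if $\kappa\geq m^{m/n}\mu$.
\end{lem}

\begin{proof}
Since $-w'(t)=\int_t^\infty\lambda(|s|)w\,ds\leq2b_1w(t)$, we get $\mu\leq2b_1$ and $L\leq e^{2r_0b_1}$. In the same way $|w'(0)|\leq ab_1$. Comparing Cauchy data at $0$ gives
$$w(-t)=w(t)+2|w'(0)|h(t),\qquad t\geq0.$$
Hence $L\leq1+2b_1h(r_0)\leq1+2ab_1r_0$ and $\mu\leq h'(r_0)/h(r_0)$. The last quotient is at most $(1+b_0)/r_0$, because $th'-h=\int_0^ts\lambda h\,ds\leq b_0h$.

Take $\alpha=-r_0$ and $y(\alpha)=0$. Then $y'(\alpha)=1/L$ by \eqref{wr}, and letting $\beta\downarrow\alpha$ in \eqref{K} shows $K\geq L$.

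Now let $(y,\alpha,\beta)$ be any admissible triple. As $w$ and $|w'|$ are nonincreasing, \eqref{wr} gives $1/L\leq(y')_++\mu y$ on $[\alpha,\beta]$. Let $x=y(t_1)$ be the minimum of $y$ on this interval. We claim that $nVy'(t_1)_+\leq y(\beta)^n-x^n$. This is clear if $y'(t_1)\leq0$. Otherwise $t_1=\alpha$, and it follows by integrating $(y^n)'\geq ny^my'(\alpha)$. Therefore, by Young's inequality,
\begin{equation}\label{young}
\frac{nV}L\leq y(\beta)^n-x^n+n\mu Vx\leq y(\beta)^n+m(\mu V)^{\frac nm}.
\end{equation}
If $\kappa\geq m^{m/n}\mu$, the right side is at most $(y(\beta)^m+\kappa V)^{n/m}$, so $K=L$.

For general $\kappa$, suppose first that $2L\mu y(\beta)\leq1$. Then the first inequality in \eqref{young} gives $nV\leq2Ly(\beta)^n$. Otherwise we use $y\leq aLy(\beta)$ on $[\alpha,\beta]$, which follows from the monotonicity of $y/w$, and $r_0\mu\leq a$. These give
$$V\leq2r_0(aL)^my(\beta)^m\leq4r_0\mu L(aL)^my(\beta)^n\leq4(aL)^ny(\beta)^n.\qedhere$$
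\end{proof}

The \emph{needles} of a $1$-Lipschitz function $u$ are the maximal open geodesic arcs along which $u$ increases with unit speed. They are minimizing and pairwise disjoint.

\begin{lem}[Klartag]\label{loc}
Let $F$ be bounded and measurable, with compact support and $\int_MF=0$. There is a $1$-Lipschitz function maximizing $\int_MuF$. For any maximizer $u$, the function $F$ vanishes almost everywhere outside the union of the needles. The volume measure on this union disintegrates into measures $j^mdt$ on the needles $\gamma$. On almost every needle, $j$ is smooth and positive, and
$$\int F(\gamma(t))j^m\,dt=0,\qquad j''\leq\lambda(r(\gamma(t)))\,j.$$
\end{lem}

\begin{proof}
This is \cite[Theorems 1.4 and 1.5]{Kl}, where the last inequality is stated for a constant lower Ricci bound on a geodesically convex manifold. To obtain the pointwise form, apply Theorem 1.4 there to the restriction of $u$ to each member of a countable base of strongly convex balls. The needles of a restriction are the traces of the original needles. By uniqueness of disintegration, the densities agree up to a constant factor on almost every needle. Hence $j''\leq(\sup\lambda(r))j$ inside each such ball, the supremum being taken over the ball. Now shrink the balls.
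\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1} and Corollary \ref{C1}}]
By Lemma \ref{ode}, it remains to prove the inequality of Theorem \ref{T1} for $f=1$ and its optimality.

For large $R$, put $\Omega_R=B_R\setminus B_{4r_0}$ and apply Lemma \ref{loc} to $F=1_{\Omega_R}/|\Omega_R|-1_\Omega/|\Omega|$. The function $\min_{x\in\Omega}(u(x)+d(x,\cdot))$ is $1$-Lipschitz, equals $u$ on $\Omega$, and is at least $u$ elsewhere. It is thus also a maximizer, and we take it as $u$. Then every needle has its initial endpoint in $\Omega$, since otherwise it could be prolonged backwards.

Discard the needles that give no mass to $\Omega$, and normalize the others to give it mass $|\Omega|$. They then give $\Omega_R$ mass $|\Omega_R|$, and they are indexed by a probability space. Parametrize a needle starting at $x$ so that $\gamma(\alpha)=x$, where $\alpha=-r(x)$. The triangle inequality gives
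$$|t|\leq r(\gamma(t))\leq t+2r_0.$$
Consequently $j''\leq\lambda(|t|)j$, the last time $\beta$ with $\gamma(\beta)\in\Omega$ is at most $r_0$, and $\emptyset\neq\gamma^{-1}(\Omega_R)\subset[2r_0,R]$.

The set $\{0<d(\cdot,\Omega)<\varepsilon\}$ has volume $\varepsilon|\partial\Omega|+o(\varepsilon)$ and contains $\gamma((\beta,\beta+\varepsilon))$. By Fatou's lemma, some needle satisfies $j(\beta)^m\leq|\partial\Omega|$. Fix such a needle.

The function $wj'-w'j=w^2(j/w)'$ is nonincreasing. Let $c$ be its value at $\beta$. Since $w\geq1$ is nonincreasing, $j(t)\leq j(\beta)+c_+(t-\beta)$ for $t\geq\beta$. Hence
$$|\Omega_R|\leq\int_0^{R+r_0}\big(|\partial\Omega|^{\frac1m}+c_+t\big)^mdt.$$
It follows that $c>0$ for large $R$, and that $\sigma:=(c/a)^m$ satisfies
$$\liminf_{R\to\infty}\sigma\geq n|B^n|\theta.$$

Let $y$ solve $y''=\lambda(|t|)y$, with $\sigma^{1/m}y$ having the Cauchy data of $j$ at $\beta$. Then $y'(\infty)=a$ by \eqref{wr}. The monotonicity of $w^2(j/w)'$ gives $0<j\leq\sigma^{1/m}y$ on $(\alpha,\beta]$. So $(y,\alpha,\beta)$ is admissible and $\sigma V\geq|\Omega|$. After increasing $\alpha$ we have $\sigma V=|\Omega|$, and then
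$$|\partial\Omega|+\kappa|\Omega|\geq\sigma\big(y(\beta)^m+\kappa V\big)\geq\sigma\Big(\frac{nV}K\Big)^{\frac mn}=\sigma^{\frac1n}\Big(\frac{n|\Omega|}K\Big)^{\frac mn}.$$
Letting $R\to\infty$ proves the inequality.

For optimality, recall that the sectional curvatures of $dt^2+\varphi^2g_{\mathbb S^m}$ lie between $-\varphi''/\varphi$ and $(1-\varphi'^2)/\varphi^2$. Fix an admissible triple with $-r_0<\alpha<\beta<r_0$ and $y(\alpha)>0$. By continuity such triples suffice in \eqref{K}.

Choose $\delta>0$ and a smooth $k$, compactly supported in $(\alpha,\infty)$, with $0\leq k(t)\leq\lambda(|t|+\delta)$. Let $y_k''=ky_k$, with the Cauchy data of $y$ at $\alpha$. As $\delta\to0$ and $k\to\lambda(|t|)$ pointwise on $(\alpha,\infty)$, Gronwall's inequality and dominated convergence give $y_k'\to y'$ uniformly on $[\alpha,\infty)$. In particular we may assume $y_k>0$ there.

For small $\varepsilon$, put $\varphi=\varepsilon y_k$ on $[\alpha,\infty)$. To the left of $\alpha$, let $\varphi$ be a concave smoothing of the minimum of its affine continuation and $t-\alpha+2\varphi(\alpha)$. This closes the warped product with a nonnegatively curved cap of size $O(\varepsilon)$. Place $o$ on the slice $t=\max\{\alpha,0\}$. Then $r\leq|t|+O(\varepsilon)$. So for small $\varepsilon$ we have $\mathrm{Sec}\geq-\lambda(r)$ and $\Omega:=\{t\leq\beta\}\subset B_{r_0}$. Moreover
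$$\theta=\Big(\frac{\varepsilon y_k'(\infty)}a\Big)^m,\qquad\frac{|\partial\Omega|}{n|B^n|}=\varepsilon^my_k(\beta)^m,\qquad\frac{|\Omega|}{n|B^n|}=\varepsilon^m\int_\alpha^\beta y_k^m+O(\varepsilon^n).$$
Suppose the inequality holds with $K'$ in place of $K$. Letting $\varepsilon\to0$ and then $k\to\lambda(|t|)$, we obtain $y(\beta)^m+\kappa V\geq(nV/K')^{m/n}$. Thus $K'\geq K$.
\end{proof}

\section{The case of arbitrary domains}
We begin with a construction that will also serve in Section 4. Let $N=m+1=\dim M$, let $\Sigma^n\subset M$ be compact with outward conormal $\nu$, and let $u\in C^2(\Sigma)$. In each of two situations we define an $m$-manifold $\Gamma$, and for $q\in\Gamma$ a unit vector $v\in T_xM$ whose tangential part is $Du(x)$.
\begin{itemize}
\item[(D)] Here $\Sigma$ is a domain, $u$ is smooth, $\partial_\nu u>1$, and $1$ is a regular value of $|Du|$. Let $\Gamma=\{|Du|=1\}$, $q=x$ and $v=Du(x)$.
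\item[(S)] Here $N-n\geq2$ and $\partial_\nu u=1$. Let $\Gamma$ consist of the pairs $q=(x,y)$, where $x\notin\partial\Sigma$, $|Du(x)|<1$, and $y$ is a unit normal at $x$. Put $\rho=\sqrt{1-|Du(x)|^2}$ and $v=Du(x)+\rho y$.
\end{itemize}
Let $dq$ be the Riemannian measure of $\Gamma$ \emph{divided by} $N|B^N|$; in case (S) we use the metric of the unit normal bundle. Write $\gamma_q(t)=\exp_x(tv)$, and let $J(q,t)$ be the Riemannian Jacobian of $(q,t)\mapsto\gamma_q(t)$. Put
$$k(t)=k_q(t)=\lambda(r(\gamma_q(t))),\qquad S=D^2u-\langle\mathrm{II},v\rangle,$$
where $\mathrm{II}$ is the second fundamental form, which is zero in case (D).

A variation of $q$ produces a Jacobi field $Z$ along $\gamma_q$ with
\begin{equation}\label{init}
Z(0)\in T_x\Sigma,\qquad Z'(0)\perp v,\qquad\langle Z'(0),\xi\rangle=S(Z(0),\xi)\quad(\xi\in T_x\Sigma).
\end{equation}
Only its component $Z^\perp$ orthogonal to $\gamma_q'$ contributes to $J$. Finally, set
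$$U(z)=\min_{x\in\Sigma}\big(u(x)+d(x,z)\big),\qquad\mathcal C=\{x\in\Sigma:U(x)=u(x)\}.$$
Let $\tau(q)$ be the supremum of those $T\geq0$ for which
$$U(\gamma_q(t))=u(x)+t\quad\text{and}\quad\gamma_q(t)\notin\mathcal C\qquad\text{for all }0<t\leq T.$$
Since $U$ is $1$-Lipschitz, $\gamma_q$ is minimizing on $[0,\tau(q))$. On this interval $k(t)\leq\lambda((t-r_0)_+)$, where $r_0=\max_\Sigma r$. Let $\Gamma_\infty=\{\tau=\infty\}$.

\begin{lem}\label{rays}
{\rm(a)} Almost every $z\in M\setminus\Sigma$ equals $\gamma_q(t)$ for some $q\in\Gamma$ and $0<t\leq\tau(q)$.

{\rm(b)} The map $(q,t)\mapsto\gamma_q(t)$ is injective on $\{0<t<\tau(q)\}$.

{\rm(c)} If a Jacobi field satisfies \eqref{init} and $Z^\perp(t_1)=0$ for some $t_1\in(0,\tau(q))$, then $Z^\perp\equiv0$.
\end{lem}

\begin{proof}
(a) Among the minimizers in the definition of $U(z)$, choose $x$ nearest to $z$. Let $v$ be the initial vector of a minimizing geodesic from $x$ to $z$. Along it $U=u(x)+t$. It does not meet $\mathcal C$ for $t>0$, since such a point would be a nearer minimizer.

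If $x$ is interior, the first variation formula shows that $v$ has tangential part $Du(x)$. If $x\in\partial\Sigma$, it gives $\partial_\nu u\leq\langle v,\nu\rangle$. This is impossible in case (D), and forces $v=\nu$ in case (S). In case (S), the points $\exp_x(t\nu)$ and $\exp_x(tDu(x))$ form a null set, because $n+1<N$.

(b) Suppose $\gamma_q(t)=\gamma_{q'}(t')$ with $t'\leq t$. Follow $\gamma_{q'}$ to this point and then continue along $\gamma_q$. The function $U$ increases with unit speed on this path, so the path has no corner. Hence $\gamma_q(t-t')=\gamma_{q'}(0)\in\mathcal C$. This forces $t=t'$, and then $q=q'$.

(c) Fix $T\in(t_1,\tau(q))$. Among paths from $\Sigma$ to $\gamma_q(T)$, the geodesic $\gamma_q$ minimizes the length plus the initial value of $u$. By the second variation formula,
$$S(W(0),W(0))+\int_0^T\big(|(W^\perp)'|^2-\langle R(W^\perp,\gamma_q')\gamma_q',W^\perp\rangle\big)dt\geq0$$
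whenever $W(0)\in T_x\Sigma$ and $W(T)=0$. Choose $W(0)=Z(0)$, with $W^\perp=Z^\perp$ on $[0,t_1]$ and $W^\perp=0$ afterwards. By \eqref{init} the expression vanishes, so $W$ minimizes it. Then $W^\perp$ has no corner at $t_1$, whence $Z^\perp\equiv0$.
\end{proof}

\begin{lem}\label{mass}
Suppose that $J\leq C(1+t)^m$ for $t<\tau(q)$, with $C$ independent of $q$, and that $J_\infty(q)=\lim_{t\to\infty}J/t^m$ exists on $\Gamma_\infty$. Then
\begin{gather}
A\theta\leq Y:=\int_{\Gamma_\infty}J_\infty\,dq<\infty,\label{Y}\\
\int_{\Gamma_\infty}\int_0^\infty1_{B_R}(\gamma_q(t))\,J\,dt\,dq\leq\int_0^Rh^m\leq\frac{AR^N}N,\label{pack}\\
\Big\|\int_0^\infty kJ^{\frac1m}dt\Big\|_{L^m(\Gamma_\infty)}\leq4ab_0.\label{xray}
\end{gather}
\end{lem}

\begin{proof}
By Lemma \ref{rays}(a) and the area formula,
$$\frac{|B_R\setminus\Sigma|}{N|B^N|}\leq\int_\Gamma\int_0^{\min\{\tau(q),R+r_0\}}J\,dt\,dq.$$
Dividing by $R^N/N$ and using dominated convergence gives \eqref{Y}. Lemma \ref{rays}(b) and volume comparison give \eqref{pack}.

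A minimizing geodesic spends time at most $2R$ in $B_R$. So H\"older's inequality and \eqref{pack} yield
$$\Big\|\int_0^\infty1_{B_R}(\gamma_q)J^{\frac1m}dt\Big\|_{L^m}\leq(2R)^{1-\frac1m}\Big(\frac{AR^N}N\Big)^{\frac1m}\leq2aR^2.$$
Now \eqref{xray} follows from Minkowski's inequality and the identities
\begin{equation}\label{cake}
\lambda(r)=\int_0^\infty1_{B_R}\,(-d\lambda(R)),\qquad\int_0^\infty R^2(-d\lambda(R))=2b_0.
\end{equation}
\end{proof}

For the rest of this section we are in case (D), and we write $J=j^m$.

\begin{lem}\label{jac}
If $\tau(q)>0$, then $j>0$ and $j''\leq kj$ on $[0,\tau(q))$, and
$$j'(0)_+^m\leq\frac{(\Delta u/n)_+^n}{\big|D|Du|\big|}.$$
The hypotheses of Lemma \ref{mass} hold, with $J_\infty=j'(\infty)^m$.
\end{lem}

\begin{proof}
Choose an orthonormal basis $e_1=v,e_2,\dots,e_n$ at $x$. The vector $Sv=D|Du|$ is nonzero and normal to $\Gamma$. For small $t>0$, the Hessian of $u+d(\cdot,\gamma_q(t))$ at $x$ is nonnegative and maps $v$ to $Sv$. Therefore $S_{11}>0$, and $J(q,0)=S_{11}/|Sv|$.

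The vectors $e_i-(S_{1i}/S_{11})v$, $i\geq2$, span $T_q\Gamma$. Their Jacobi fields satisfy
$$Z_i^\perp(0)=e_i,\qquad\langle Z_i'(0),e_l\rangle=S_{il}-S_{1i}S_{1l}/S_{11}.$$
By Lemma \ref{rays}(c), the $Z_i^\perp$ remain independent for $t<\tau(q)$. The matrix on the right is symmetric, so the traced Riccati equation gives $j''\leq kj$. Its trace gives $mj'(0)/j(0)\leq\Delta u-S_{11}$. Hence, by the arithmetic-geometric mean inequality,
$$j'(0)_+^m\leq\frac{S_{11}}{|Sv|}\Big(\frac{\Delta u-S_{11}}m\Big)_+^m\leq\frac{(\Delta u/n)_+^n}{|Sv|}.$$

As $\Gamma$ is compact, $j(0)$ and $j'(0)$ are uniformly bounded above. Comparison with the equation $y''=\lambda((t-r_0)_+)y$ gives $j\leq C(1+t)$. On $\Gamma_\infty$, the function $j'-\int_0^tkj$ is nonincreasing and $\int_0^\infty kj<\infty$. Thus $j'(\infty)$ exists, and it is nonnegative because $j>0$.
\end{proof}

The next lemma is the main step.

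\begin{lem}\label{key}
$X:=\int_{\Gamma_\infty}j'(0)_+^m\,dq\geq\Theta$.
\end{lem}

\begin{proof}
Take $L^m$ norms in $j'(\infty)\leq j'(0)_++\int_0^\infty kj$. By \eqref{Y} and \eqref{xray}, we get $a\theta^{1/m}\leq X^{1/m}+4ab_0$. This is $X\geq\Theta_2$.

To prove $X\geq\Theta_1$, we may assume $\Theta_1>0$. We use a rearrangement argument in the manner of Talenti \cite{Ta}. On each ray put
$$c(t)=\inf_{s\geq t}j'(s)_+,\qquad\eta=c/j.$$
From $j''\leq kj$ we see that $c$ is locally Lipschitz and $0\leq c'\leq kj$. Hence
\begin{equation}\label{c}
c(0)\leq j'(0)_+,\qquad c(\infty)^m=J_\infty,\qquad0\leq(c^m)'\leq mk\eta^{m-1}J,
\end{equation}
where $\eta^0=1$. Also $j'\geq c$ wherever $c>0$, and $\eta\to0$ as $t\to\infty$. For $z>0$, the function $(c^m-z^mj^m)_+$ therefore vanishes for large $t$. Integrating its derivative gives
\begin{equation}\label{level}
mz^m\int_{\{\eta>z\}}\eta J\,dt\leq c(0)^m+\int_{\{\eta>z\}}(c^m)'\,dt.
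\end{equation}

Equip $\Gamma_\infty\times(0,\infty)$ with the measure $d\mathfrak v=J\,dt\,dq$. Let $\eta_*(V)$, $V>0$, be the nonincreasing rearrangement of $\eta$. The right side of \eqref{level} is at most $J_\infty$. So $mz^n\mathfrak v(\eta>z)\leq Y$, and $\eta_*(V)\leq CV^{-1/n}$.

Define model functions of $V=\int_0^Rh^m$ by
$$\bar k=\lambda(R),\qquad\bar\eta=\frac{h'(R)}{h(R)},\qquad\bar G=h(R)^m,\qquad\bar F=h'(R)^m.$$
They satisfy
$$\bar G=m\int_0^V\bar\eta,\qquad\bar F=1+m\int_0^V\bar k\bar\eta^{m-1},\qquad\bar\eta^m\bar G=\bar F.$$
Correspondingly, set
$$G(V)=m\int_0^V\eta_*,\qquad F(V)=X+m\int_0^V\bar k\eta_*^{m-1}.$$

By \eqref{pack}, the nonincreasing rearrangement of $k$ is at most $\bar k$. Integrate \eqref{level} over $\Gamma_\infty$, and use \eqref{c} and the Hardy--Littlewood inequality. We obtain $z^mG(V)\leq F(V)$ for $V=\mathfrak v(\eta>z)$. By a limit from below in $z$, the same holds for $V=\mathfrak v(\eta\geq z)$. Between these two values of $V$, the function $G$ is affine and $F$ is concave. Consequently
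\begin{equation}\label{FG}
\eta_*^mG\leq F\qquad\text{on }(0,\infty).
\end{equation}
In the same way, \eqref{c} gives $F(\infty)\geq Y\geq A\theta$.

Let $\sigma=\sup F/\bar F$. Then $\sigma\geq\theta$, since $\bar F(\infty)=A$. Also $\sigma<\infty$, because $\bar\eta\geq1/R\geq(nV)^{-1/n}$ implies $\eta_*\leq C'\bar\eta$. By \eqref{FG},
$$(G^{\frac nm})'=n(\eta_*^mG)^{\frac1m}\leq n(\sigma\bar F)^{\frac1m}=\sigma^{\frac1m}(\bar G^{\frac nm})'.$$
Hence $G\leq\sigma^{1/n}\bar G$, that is, $\int_0^V(\sigma^{1/n}\bar\eta-\eta_*)\geq0$ for all $V$. Such an inequality persists when a nonnegative nonincreasing weight is inserted. For $m\geq2$, convexity of $t\mapsto t^{m-1}$ now gives
$$\int_0^V\bar k\big[(\sigma^{\frac1n}\bar\eta)^{m-1}-\eta_*^{m-1}\big]\geq(m-1)\int_0^V\bar k\eta_*^{m-2}(\sigma^{\frac1n}\bar\eta-\eta_*)\geq0.$$
For $m=1$ the left side is zero. In both cases
$$F\leq X+\sigma^{\frac{n-2}n}(\bar F-1).$$
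After division by $\bar F$, the right side is a monotone function of $\bar F\in[1,A]$. Taking suprema, we find that either $\sigma\leq X$ or $A\sigma\leq X+\sigma^{\frac{n-2}n}(A-1)$. In the first case $X\geq\theta\geq\Theta_1$. In the second,
$$X\geq\sigma^{\frac{n-2}n}\big(A\sigma^{\frac2n}-A+1\big)\geq\theta^{\frac{n-2}n}\big(A\theta^{\frac2n}-A+1\big)=\Theta_1.\qedhere$$
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
We may take $f=1$. By subadditivity of $t^{m/n}$, we may also assume that $\Omega$ is connected. Put $\psi=|\partial\Omega|/(n|\Omega|)$, and solve $\Delta u_0=n\psi$ in $\Omega$ with $\partial_\nu u_0=1$. By Sard's theorem, $u=u_0/s$ is as in (D) for almost every $s\in(0,1)$. Lemmas \ref{jac} and \ref{key} give
$$n|B^n|\,\Theta\,s^{n-1}\leq\psi^n\int_{\{|Du_0|=s\}}\frac1{\big|D|Du_0|\big|}.$$
Integrating over $s\in(0,1)$ and applying the coarea formula, we get $|B^n|\Theta\leq\psi^n|\Omega|$. This is the assertion.
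\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
The lower bounds follow from Theorem \ref{T2} and the inequality $\theta^{1-2/n}\leq\theta+\frac2n(1-\theta)$. It remains to give examples. We call $|\partial\Omega|^n/(n^n|B^n||\Omega|^{n-1})$ the \emph{ratio} of $\Omega$. For smooth $0\leq k\leq\lambda$ with compact support in $(0,\infty)$, let $h_k''=kh_k$, $h_k(0)=0$, $h_k'(0)=1$. Then $h_k'(\infty)\to a$ as $k\to\lambda$, and by scaling $k$ it takes every value in $[1,a)$.

(ii) Consider $dt^2+\varepsilon^2h_k^2g_{\mathbb S^m}$, where $\varepsilon h_k'(\infty)=a\theta^{1/m}<1$. It is conical near $t=0$. Round off the tip concavely, on a scale much smaller than the conical region, and put $o$ at the new tip. Then $\mathrm{Sec}\geq-\lambda(r)$, and the asymptotic volume ratio is $\theta$. Suitable balls about $o$ have ratio arbitrarily close to $\varepsilon^m$, which tends to $\theta$ as $k\to\lambda$.

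(i) By (ii) we may assume $a>1$. Let $(\Theta_1)_+<d<\min\{1,a\theta\}$, and choose $k$ with $h_k'(\infty)=\tilde a:=1+a\theta-d\in(1,a)$. Outside a disc about its pole $o$, the surface $dt^2+h_k^2g_{\mathbb S^1}$ is a flat cone of angle $2\pi\tilde a>2\pi$. This flat part contains a copy of the Euclidean plane with a centred disc and the negative horizontal axis removed.

Take $x$ far out on the positive axis. The wedge with apex $x$ and angle $2\pi(1-d)$, bisected by the outward direction, lies in this copy. Remove the wedge, glue its sides, and round off the resulting cone point of angle $2\pi d$ with nonnegative curvature. The disc about $o$ is unchanged, so the curvature bound persists. The new surface has $\lim|B_R|/(\pi R^2)=\tilde a-(1-d)=a\theta$. Suitable discs about $x$ have ratio arbitrarily close to $d$. Now let $d\downarrow(\Theta_1)_+$.

(iii) For small $\delta>0$, choose $\lambda$ equal to $\delta$ on $[0,3/2]$, with $b_0=6\delta/5$. Let $k$ be smooth and supported in $[-1,1]$, with $0\leq k\leq\delta$ and $\int k\geq1.9\,\delta$. Let $y''=ky$ with $y=1$ on $(-\infty,-1]$. Give $\mathbb R\times\mathbb S^m$ the metric $dt^2+\varepsilon^2y^2g_{\mathbb S^m}$, where $0<\varepsilon\leq1/\pi$, and put $o$ on $\{t=0\}$.

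For small $\delta$ we have $0\leq\varepsilon y'<1$ everywhere, and $r^2\leq1+\cosh^2(2\sqrt\delta)\leq9/4$ on $\{|t|\leq1\}$. Hence $\mathrm{Sec}\geq-\lambda(r)$. Furthermore $\theta^{1/m}=\varepsilon y'(\infty)/a$, with $y'(\infty)\geq1.9\,\delta$. Since $1.9/\pi>3/5$ and $a\to1$ as $\delta\to0$, the number $\theta^{1/m}$ takes every value in $(0,b_0/2]$. Long pieces of the cylindrical end have arbitrarily small ratio.
\end{proof}

\section{The case of submanifolds}
Let $M,\Sigma,f$ be as in Theorem \ref{T4}, so that $m=N-1$. We may assume that $\Sigma$ is connected. Define $\Lambda\geq0$ and $\psi$ by
$$\int_{\partial\Sigma}f+\int_\Sigma\sqrt{|Df|^2+f^2|H|^2}=n\Lambda\int_\Sigma f^{\frac n{n-1}},\qquad\psi=\Lambda f^{\frac1{n-1}}.$$
As in \cite{Br}, there is $u\in C^2(\Sigma)$ with
$$\mathrm{div}(fDu)=nf\psi-\sqrt{|Df|^2+f^2|H|^2},\qquad\partial_\nu u=1.$$
We are in case (S) of Section 3. For $q\in\Gamma$ we have $f\,\mathrm{tr}\,S=\mathrm{div}(fDu)-\langle Df+fH,v\rangle$. Since $|v|=1$, it follows that
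\begin{equation}\label{tr}
\mathrm{tr}\,S\leq n\psi.
\end{equation}
For $q\in\Gamma_\infty$, let $w_q''=k_qw_q$ with $w_q(\infty)=1$, and put
$$\omega=w_q(0)\geq1,\qquad\mu_q=-\frac{w_q'(0)}\omega,\qquad\zeta(t)=w_q(t)\int_0^tw_q^{-2}.$$
Then $\zeta''=k\zeta$, $\zeta(0)=0$, $\zeta'(0)=1/\omega$ and $\zeta'(\infty)=1$. In particular,
\begin{equation}\label{zeta}
\zeta\geq\frac t\omega,\qquad1-\frac1\omega=\int_0^\infty k\zeta\,dt,\qquad0\leq\mu_q\leq\int_0^\infty k\,dt.
\end{equation}

\begin{lem}\label{sub}
The hypotheses of Lemma \ref{mass} hold, and $J_\infty\leq\omega^m(\psi+\mu_q)^n$ on $\Gamma_\infty$. If $J_\infty>0$, then for all $t>0$,
$$J\geq J_\infty\zeta^m\quad\text{and}\quad J\geq J_\infty t^p\ell^{n-1},\qquad\text{where }\ \ell=\frac1{2\omega^N(\psi+\mu_q)}.$$
\end{lem}

\begin{proof}
Let $q=(x,y)$ with $\tau(q)>0$. Choose an orthonormal basis $e_1,\dots,e_n$ of $T_x\Sigma$ with $Du=|Du|e_1$, and an orthonormal basis $y,e_{n+1},\dots,e_m$ of the normal space. The vectors $E_1=\rho e_1-|Du|y$ and $E_i=e_i$, $2\leq i\leq m$, form an orthonormal basis of $v^\perp$. Extend them by parallel transport. Put $\xi_1=e_1/\rho$ and $\xi_i=e_i$ for $2\leq i\leq n$. Then $\xi_i-E_i$ is a multiple of $v$.

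For $i\leq n$, let $Z_i$ arise from moving $x$ with velocity $\xi_i$, keeping $y$ parallel in the normal bundle. For $i>n$, let $Z_i$ arise from moving $y$ with velocity $e_i/\rho$. Let $P=(\langle Z_i,E_l\rangle)$. By \eqref{init},
$$P(0)=\begin{pmatrix}I_n&0\\0&0\end{pmatrix},\qquad P'(0)=\begin{pmatrix}S(\xi_i,\xi_l)&*\\0&I_{p-1}\end{pmatrix}.$$
By Lemma \ref{rays}(c), $P$ is invertible on $(0,\tau(q))$, and there $J=\rho^p\det P$.

We now compare as in \cite{Br,DLL}. The matrix $Q=P^{-1}P'$ is symmetric, and the Riccati equation gives $Q_{ii}'+Q_{ii}^2\leq k$. As $t\to0$, we have $Q_{ii}\to S(\xi_i,\xi_i)$ for $i\leq n$ and $Q_{ii}=1/t+O(1)$ for $i>n$. Let $\phi_i''=k\phi_i$, with Cauchy data $(1,S(\xi_i,\xi_i))$ for $i\leq n$ and $(0,1)$ for $i>n$. Sturm comparison gives $\phi_i>0$ and $Q_{ii}\leq\phi_i'/\phi_i$ on $(0,\tau(q))$. Therefore
\begin{equation}\label{mono}
\frac J{\rho^p\phi_1\cdots\phi_m}\quad\text{is nonincreasing, with limit $1$ at }t=0.
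\end{equation}
The form $S$ is bounded, so $\rho^2\phi_1,\phi_2,\dots,\phi_m\leq C(1+t)$. Since $p\geq2$, the hypotheses of Lemma \ref{mass} follow.

Let $q\in\Gamma_\infty$ and $\beta_i=S(\xi_i,\xi_i)+\mu_q$. Then
$$\phi_i=\frac{w_q}\omega+\omega\beta_i\zeta\quad(i\leq n),\qquad\phi_i=\omega\zeta\quad(i>n).$$
Positivity of $\phi_i$ forces $\beta_i\geq0$. By \eqref{tr},
$$\rho^2\beta_1+\beta_2+\dots+\beta_n\leq n(\psi+\mu_q).$$
Hence $J_\infty\leq\rho^p\omega^m\beta_1\cdots\beta_n\leq\omega^m(\psi+\mu_q)^n$, and also $\beta_2\cdots\beta_n\leq(2(\psi+\mu_q))^{n-1}$.

If $J_\infty>0$, then all $\beta_i$ are positive, and \eqref{mono} gives
$$\frac J{J_\infty}\geq\prod_{i=1}^m\frac{\phi_i}{\phi_i'(\infty)}=\zeta^{p-1}\prod_{i=1}^n\Big(\zeta+\frac{w_q}{\omega^2\beta_i}\Big).$$
This is at least $\zeta^m$. It is also at least $t^p\omega^{-p-2(n-1)}/(\beta_2\cdots\beta_n)$. The second lower bound follows, since $p+2(n-1)\leq N(n-1)$.
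\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
Let $\mathbb E$ denote the mean with respect to the probability measure $J_\infty\,dq/Y$ on $\Gamma_\infty$. Recall that $Y\geq A\theta$. By \eqref{zeta}, the bound $J\geq J_\infty\zeta^m$ and \eqref{xray},
\begin{equation}\label{E1}
\mathbb E\Big[1-\frac1\omega\Big]\leq Y^{-\frac1m}\Big\|\int_0^\infty kJ^{\frac1m}dt\Big\|_{L^m}\leq4b_0\theta^{-\frac1m}\leq4b_0\theta^{-\frac1{n-1}}.
\end{equation}

Let $\chi_R(q)$ equal $1$ if $\gamma_q$ meets $B_R$, and $0$ otherwise. A ray that meets $B_R$ stays in $B_{NR}$ during a time interval of length $mR$. So \eqref{pack} and the bound $J\geq J_\infty t^p\ell^{n-1}$ give
$$Y\,\mathbb E[\chi_R\ell^{n-1}]\,\frac{(mR)^{p+1}}{p+1}\leq\frac{A(NR)^N}N.$$
Since $p+1\leq m$ and $(N/m)^m\leq e$, we obtain $\mathbb E[\chi_R\ell^{n-1}]\leq e\,\theta^{-1}(NR)^{n-1}$. By H\"older's inequality, $\mathbb E[\chi_R\ell]\leq eNR\,\theta^{-\frac1{n-1}}$. From \eqref{zeta} and \eqref{cake} we have $\mu_q\leq\int_0^\infty2R\chi_R\,(-d\lambda(R))$. Consequently
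\begin{equation}\label{E2}
\mathbb E[\mu_q\ell]\leq4eNb_0\,\theta^{-\frac1{n-1}}.
\end{equation}

Where $J_\infty>0$, Lemma \ref{sub} and Bernoulli's inequality give
$$\frac{\psi^n}{J_\infty}\geq\omega^{-N}\Big(1-\frac{\mu_q}{\psi+\mu_q}\Big)^n\geq\omega^{-N}-2n\mu_q\ell\geq1-N\Big(1-\frac1\omega\Big)-2n\mu_q\ell.$$
Take the mean, and use \eqref{E1}, \eqref{E2} and $4+8en\leq24n$. This yields
$$\widehat\Theta\leq\int_{\Gamma_\infty}\psi^n\,dq\leq\frac{p|B^p|}{N|B^N|}\,\Lambda^n\int_\Sigma f^{\frac n{n-1}}.$$
By the definition of $\Lambda$, this is the desired inequality.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ab} U. Abresch, Lower curvature bounds, Toponogov's theorem, and bounded topology, Ann. Sci. \'Ecole Norm. Sup. 18 (1985).
\bibitem{AFM} V. Agostiniani, M. Fogagnolo and L. Mazzieri, Sharp geometric inequalities for closed hypersurfaces in manifolds with nonnegative Ricci curvature, Invent. Math. 222 (2020).
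\bibitem{BK} Z. Balogh and A. Krist\'aly, Sharp isoperimetric and Sobolev inequalities in spaces with nonnegative Ricci curvature, Math. Ann. 385 (2023).
\bibitem{Br} S. Brendle, Sobolev inequalities in manifolds with nonnegative curvature, Comm. Pure Appl. Math. 76 (2023).
\bibitem{Ca} X. Cabr\'e, Elliptic PDE's in probability and geometry: symmetry and regularity of solutions, Discrete Contin. Dyn. Syst. 20 (2008).
\bibitem{CM} F. Cavalletti and D. Manini, Isoperimetric inequality in noncompact MCP spaces, Proc. Amer. Math. Soc. 150 (2022).
\bibitem{CLL} T. Chong, H. Luo and L. Lu, Sobolev inequality in manifolds with lower quadratic curvature decay, 2025.
\bibitem{DLL} Y. Dong, H. Lin and L. Lu, Sobolev inequalities in manifolds with asymptotically nonnegative curvature, arXiv:2203.14624.
\bibitem{HK} E. Heintze and H. Karcher, A general comparison theorem with applications to volume estimates for submanifolds, Ann. Sci. \'Ecole Norm. Sup. 11 (1978).
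\bibitem{Hu} A. Huber, On the isoperimetric inequality on surfaces of variable Gaussian curvature, Ann. of Math. 60 (1954).
\bibitem{IPRV} D. Impera, S. Pigola, M. Rimoldi and G. Veronelli, Isoperimetric and Michael--Simon inequalities on manifolds with asymptotically nonnegative curvature, arXiv:2503.08279.
\bibitem{IRV} D. Impera, M. Rimoldi and G. Veronelli, Asymptotically non-negative Ricci curvature, elliptic Kato constant and isoperimetric inequalities, Calc. Var. Partial Differential Equations 64 (2025).
\bibitem{Kl} B. Klartag, Needle decompositions in Riemannian geometry, Mem. Amer. Math. Soc. 249 (2017); arXiv:1408.6322.
\bibitem{KLR} K.-K. Kwong, J. Lee and F. Ricci, Jacobian estimates and geometric inequalities: intermediate Ricci curvature and quadratic decay, arXiv:2609.13690.
\bibitem{MW} H. Ma and J. Wu, Sobolev inequalities in manifolds with nonnegative intermediate Ricci curvature, arXiv:2303.09285.
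\bibitem{PRS} S. Pigola, M. Rigoli and A. G. Setti, Vanishing and finiteness results in geometric analysis, Birkh\"auser, 2008.
\bibitem{Sh} K. Shiohama, Total curvatures and minimal areas of complete open surfaces, Proc. Amer. Math. Soc. 94 (1985).
\bibitem{Ta} G. Talenti, Elliptic equations and rearrangements, Ann. Scuola Norm. Sup. Pisa 3 (1976).
\end{thebibliography}

\end{document}
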